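# The joint spectrum of the Diophantine exponents of a subspace at a fixed angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a $d$-dimensional subspace of $\mathbb R^n$. We fix one canonical angle and consider the exponents which measure, at this angle, the approximation of $A$ by rational subspaces of all dimensions. For $d=1$, Roy proved that their joint spectrum is described by Schmidt's going-up and going-down inequalities. For every $n$, every $d$ and every angle, we determine the joint spectrum exactly above explicit thresholds. For the first angle, these thresholds are the critical exponents of the Borel–Cantelli lemma. At intermediate angles Schmidt's inequalities do not always suffice, and a third family of transference inequalities appears. We also compute the Hausdorff dimension of every joint level set in this range.

## 1. Introduction

The problem studied here goes back to Schmidt [11]. We recall it, describe what is known about the spectrum, and then state our results.

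### 1.1. Rational approximation of subspaces

Write $\mathcal R_n(e)$ for the set of $e$-dimensional subspaces of $\mathbb R^n$ spanned by rational vectors. The height $H(B)$ of $B\in\mathcal R_n(e)$ is the covolume of $B\cap\mathbb Z^n$. For two subspaces $A$ and $B$, let $\omega_1(A,B)\le\omega_2(A,B)\le\cdots$ be the sines of their canonical angles.

We fix integers $1\le j\le d\le n-1$ and put
$$E=\{j,\dots,n-d+j-1\},\qquad b_e=n-d-e+j .$$
Thus $E$ is the set of dimensions $e$ for which the $j$-th angle exists and is not identically zero. Let $\mathcal I$ be the set of $d$-dimensional subspaces $A$ such that $\dim(A\cap B)<j$ for every rational $B$ with $\dim B\in E$.

For $A\in\mathcal I$ and $e\in E$, let $\mu_e(A)$ be the supremum of the numbers $\mu$ for which
$$\omega_j(A,B)\le H(B)^{-\mu}$$
has infinitely many solutions $B\in\mathcal R_n(e)$. In the notation of [1], this is $\mu_n(A|e)_{j-g}$ with $g=\max(0,d+e-n)$.

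**Problem.** Determine the *joint spectrum* $\mathcal S=\{(\mu_e(A))_{e\in E}:A\in\mathcal I\}$.

There are about $Q^n$ subspaces $B$ of height at most $Q$. For each of them, the set of $A$ with $\omega_j(A,B)\le\varepsilon$ has measure about $\varepsilon^{jb_e}$. The critical exponent of the Borel–Cantelli lemma is therefore
$$\mu_e^*=\frac{n}{j\,b_e}.$$

### 1.2. Known results on the spectrum

For $d=1$ the problem was posed by Laurent [7] and solved by Roy [9], using parametric geometry of numbers. In that case $\mathcal S$ is defined by $\mu_1\ge n/(n-1)$ and by the inequalities (1) below with $j=1$.

For $d\ge2$, de Saxcé [10] treats one exponent at the last angle. He proves in particular that $\mu_e(A)\ge\mu_e^*$ for every $A$ when $j=\min(d,e)$. At the other angles, finding the least value of $\mu_e$ is Schmidt's original problem, which is open. This value can be smaller than $\mu_e^*$: for $(n,d,j)=(4,2,1)$, Joseph [5] shows that the minimum of $\mu_2$ is $3$, whereas $\mu_2^*=4$.

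Guillot [1, 2] constructs parts of $\mathcal S$ with lacunary series. For $j=1$ he obtains the submultiplicative sequences with $\mu_1\ge C$ and $\mu_e\ge C\mu_{e-1}$, where $C=C(n,d)$ is large. When $d$ divides $n$, he obtains other families at all angles. He deduces that $\mathcal S$ has non-empty interior for $j=1$, and for $j=d$ when $d$ divides $n$.

### 1.3. Main results

Put $\ell_e=1$ if $e\le n-j$, and $\ell_e=1+(d-j)/e$ if $e>n-j$. Infinite exponents are allowed throughout, the formulas being read as limits.

**Theorem 1.1.** *Let $(\mu_e)_{e\in E}$ satisfy $\mu_e\ge\max(\mu_e^*,\ell_e)$ for all $e$. This tuple belongs to $\mathcal S$ if and only if*
$$\frac{e\,\mu_e}{j\mu_e+e-1}\le\mu_{e-1}\le\frac{n-e}{n-e+1}\,\mu_e\qquad(e\in E,\ e>j)\tag{1}$$
*and*
$$\mu_f\ge\frac{(n-e)(f+d-j)}{f\,b_f}\cdot\frac{\mu_e}{1+(d-j)\mu_e}\qquad(e,f\in E,\ e<f,\ f>n-j).\tag{2}$$

The existence part holds without the thresholds $\ell_e$, and it has a quantitative form.

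**Theorem 1.2.** *Let $(\mu_e)_{e\in E}$ satisfy (1), (2) and $\mu_e\ge\mu_e^*$ for all $e$. The set*
$$\{A\in\mathcal I:\ \mu_e(A)=\mu_e\text{ for all }e\in E\}$$
*meets every non-empty open subset of the Grassmannian, in a set of Hausdorff dimension*
$$d(n-d)-\max_{e\in E}\Big(jb_e-\frac n{\mu_e}\Big).$$

At the first angle, (2) is empty and $\ell_e=1<\mu_e^*$. Roy's description thus persists in every dimension $d$.

**Corollary 1.3.** *Let $j=1$. A tuple $(\mu_1,\dots,\mu_{n-d})$ with $\mu_e\ge n/(n-d-e+1)$ for all $e$ belongs to $\mathcal S$ if and only if it satisfies (1).*

At the last angle we obtain an entire spectrum, with no restriction on the values. The case $d=e_0=1$ is Roy's theorem.

**Corollary 1.4.** *Let $j=d$, and let $e_0$ be an integer with $\max(d,n-n/d)\le e_0\le n-1$. The values of $(\mu_{e_0}(A),\dots,\mu_{n-1}(A))$ on $\mathcal I$ are exactly the tuples which satisfy $\mu_{e_0}\ge \frac{n}{d(n-e_0)}$ and (1) for $e_0<e\le n-1$.*

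**Example 1.5.** The inequalities (2) cannot be omitted. For $(n,d,j)=(6,4,3)$ we have $E=\{3,4\}$. The part of $\mathcal S$ where $\mu_3\ge1$ and $\mu_4\ge2$ is defined by
$$\frac{4\mu_4}{3\mu_4+3}\le\mu_3\le\frac23\mu_4,\qquad \mu_4\ge\frac{15\mu_3}{4(1+\mu_3)}.$$
The pair $(4/3,2)$ satisfies Schmidt's inequalities, but no subspace has these exponents.

**Remark 1.6.** We do not describe the whole of $\mathcal S$ in general. The necessity of (1) and (2) is proved only above the thresholds $\ell_e$. We construct no subspace with $\mu_e<\mu_e^*$, and Schmidt's problem on the least exponent remains open.

### 1.4. Plan of the paper

Section 2 gathers known tools. Section 3 proves the transference inequalities.

Section 4 contains the main estimate. We choose $A$ at random near a random rational subspace $B$, and we bound a fractional moment of the number of approximations $B'$ of $A$. The subspaces $B'$ are sorted according to $B\cap B'$. The resulting cost is affine in each of two parameters, so it can be checked at the vertices of a rectangle. The conditions at the vertices reduce to (1), (2) and $\mu_e\ge\mu_e^*$.

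In Section 5 we superpose these random choices at widely separated scales, and we prove the results stated above.

## 2. Tools

The results of this section are known. We write $\lambda$ for the rotation-invariant probability measure on any Grassmannian. The Grassmannian $\mathrm{Gr}$ of $d$-planes of $\mathbb R^n$ has dimension $D=d(n-d)$, and we equip it with the distance $\omega_d$.

### 2.1. Angles

We set $\omega_i(A,B)=1$ for $i>\min(\dim A,\dim B)$. For $i\le\dim B$, the number $\omega_i(A,B)=\omega_i(B,A)$ is the least $\varepsilon$ such that $B$ has an $i$-dimensional subspace whose unit vectors all lie within $\varepsilon$ of $A$.

Hence $\omega_i$ is $1$-Lipschitz in $A$. Applying $g\in\mathrm{GL}_n(\mathbb R)$ to both spaces changes it by a factor at most $\|g\|\|g^{-1}\|$. If $C\subset B$ has codimension $k$ in $B$, then
$$\omega_i(A,B)\le\omega_i(A,C)\le\omega_{i+k}(A,B).\tag{3}$$

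We call $(e,a)$ *admissible* if $\max(0,d+e-n)<a\le\min(d,e)$, and we then put $b=n-d-e+a$. For $A\in\mathrm{Gr}$ and $\dim B=e$, one has [11]
$$\omega_{a+i}(A,B)=\omega_{b+i}(A^\perp,B^\perp)\qquad(i\ge0).\tag{4}$$

### 2.2. Volumes

Let $A_1$ be an $a$-plane of $\mathbb R^m$, let $C$ be a uniformly random $p$-plane, and put $g=\max(0,a+p-m)$. By James [4], the numbers $\omega_i=\omega_i(A_1,C)$ with $g<i\le\min(a,p)$ have a joint density proportional to
$$\prod_i\omega_i^{|m-a-p|}(1-\omega_i^2)^{(|a-p|-1)/2}\prod_{i<k}(\omega_k^2-\omega_i^2).$$
Bounding $\omega_k^2-\omega_i^2$ by $\omega_k^2$ gives, for $\delta_i\le 1$,
$$\lambda\{C:\omega_i\le\delta_i\text{ for all these }i\}\ll\prod_i\delta_i^{\,m-a-p+2i-1}.\tag{5}$$

For $(e,a)$ admissible, $\dim B=e$ and $0<\varepsilon\le1/8$, put
$$U_B^\kappa=\{A\in\mathrm{Gr}:\ \omega_a(A,B)\le\kappa\varepsilon,\ \ \omega_{a+1}(A,B)\ge1/\kappa\}.$$
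The same density gives $\lambda(U_B^\kappa)\asymp\varepsilon^{ab}$ for $\kappa\in\{2,4,8\}$.

If $\omega_a(A,B)\le\eta$, then $A$ is within $\eta$ of the algebraic set $\{A':\dim(A'\cap B)\ge a\}$, which has codimension $ab$. In a Euclidean ball of dimension $D$ and radius $r\ge\eta$, the $\eta$-neighbourhood of such a set has volume $O(\eta^{ab}r^{D-ab})$, by Wongkew [15]. Working in charts, we obtain for every ball $\mathcal B\subset\mathrm{Gr}$ of radius $r$
$$\lambda\{A\in\mathcal B:\omega_a(A,B)\le\eta\}\ll\eta^{ab}r^{D-ab}.\tag{6}$$
This is also true, trivially, for $\eta>r$.

### 2.3. Geometry of numbers

By Minkowski's second theorem, a lattice of rank $m$ and covolume $\Delta$ has, for each $k\le m$, a primitive sublattice of rank $k$ and covolume $\ll\Delta^{k/m}$. We also use the relations $H(B^\perp)=H(B)$ and $H(B\cap B')\le H(B)H(B')$.

The number of $B\in\mathcal R_n(e)$ with $Q<H(B)\le2Q$ is asymptotic to a positive constant times $Q^n$. These subspaces equidistribute with respect to $\lambda$ as $Q\to\infty$; see [12] and [3].

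For any lattice $\Lambda$ we define $\Lambda$-rational subspaces and their heights $H_\Lambda$ as for $\mathbb Z^n$. A *random lattice* of given covolume is one chosen according to Haar measure.

**Property 2.1.** *Take a random lattice of covolume $\Delta$ in $\mathbb R^m$, and let $1\le k\le m$. The mean number of its sublattices of rank $k$, primitive or not, with covolume at most $T$ is $\ll T^m\Delta^{-k}$. In this mean, the span is uniformly distributed and independent of the covolume.*

For $k<m$ this follows from Siegel's mean value formula [13, 14]. For $k=m$ it is the count of subgroups of bounded index in $\mathbb Z^m$. The last assertion is rotation invariance.

Given an $e$-plane $B$ and $R>0$, we define a random unimodular lattice $\Lambda$ by three independent choices:

- $\Lambda\cap B$ is a random lattice of covolume $R$ in $B$;
- the projection $\Lambda'$ of $\Lambda$ to $B^\perp$ is a random lattice of covolume $1/R$;
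- the gluing homomorphism $\Lambda'\to B/(\Lambda\cap B)$ is uniformly distributed.

Let $\mathbb E_{B,R}$ be the corresponding expectation. The classical unfolding formula (see [8, Section 2]) states that, for $F\ge0$,
$$\int_{\mathrm{SL}_n(\mathbb R)/\mathrm{SL}_n(\mathbb Z)}\ \sum_{B}F(\Lambda,B)\,d\Lambda=\mathrm{const}\int\!\!\int_0^\infty\mathbb E_{B,R}F(\Lambda,B)\,R^{n-1}\,dR\,d\lambda(B).\tag{7}$$
The sum runs over the $\Lambda$-rational $e$-planes.

## 3. Transference inequalities

This section proves the necessity in Theorem 1.1. It is convenient to put
$$c_e=1/\mu_e,\qquad x=d-j,$$
so that $n=e+b_e+x$. Then (1) says that
$$\text{the sequences }\ \frac{c_e}{n-e}\ \text{ and }\ \frac{j-c_e}{e}\ \text{ are non-increasing on }E,\tag{8}$$
and the inequality in (2) reads
$$(f+x)\,c_f\le\frac{f\,b_f}{n-e}\,(c_e+x).\tag{9}$$

**Theorem 3.1.** *Let $A\in\mathcal I$ and $c_e=1/\mu_e(A)$. For indices in $E$ we have:*

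1. $c_{e+1}\le\dfrac{n-e-1}{n-e}\,c_e$;
2. $\min(c_{e-1},1)\le\dfrac{(e-1)c_e+j}{e}$;
3. $\min\Big(c_f,\dfrac f{f+x}\Big)\le\dfrac{f}{f+x}\cdot\dfrac{b_f}{n-e}\,(c_e+x)$ *for $e<f$.*

The first two statements come from Schmidt's going-up and going-down theorems [11, Theorems 9 and 10]. We include their short proofs.

**Proof.** We may assume $c_e<\infty$. Fix $c>c_e$. There are subspaces $B\in\mathcal R_n(e)$ with $\varepsilon=\omega_j(A,B)$ arbitrarily small and $H(B)\le\varepsilon^{-c}$. In the other direction, since $A\in\mathcal I$, for $f\in E$ and $0\le\gamma<c_f$ we have
$$H(B')\,\omega_j(A,B')^\gamma\gg1\qquad(B'\in\mathcal R_n(f)).\tag{10}$$

*First inequality.* The projection of $\mathbb Z^n$ to $B^\perp$ has covolume $1/H(B)$. A shortest vector of this lattice gives $B'\supset B$ of dimension $e+1$ with $H(B')\ll H(B)^{(n-e-1)/(n-e)}$. We conclude by (3) and (10).

*Second inequality.* Let $A_1\subset B$ be spanned by the first $j$ principal vectors. Minkowski's theorem, applied to the lattice dual to $B\cap\mathbb Z^n$, gives a primitive vector $\xi$ with $\|\xi\|\le X$ whose projection to $A_1$ has norm at most $\varepsilon X$. Here $X\asymp(H(B)\varepsilon^j)^{-1/e}$.

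Put $R=H(B)X$ and $B'=B\cap\xi^\perp$. Then
$$H(B')=H(B)\|\xi\|\le R,\qquad\omega_j(A,B')\le\varepsilon+\frac{\varepsilon X}{\|\xi\|}\le\frac{2\varepsilon R}{H(B')}.$$
For $0\le\gamma<\min(c_{e-1},1)$, (10) gives
$$1\ll H(B')^{1-\gamma}(\varepsilon R)^\gamma\le R\,\varepsilon^\gamma .$$
Since $R\ll\varepsilon^{-((e-1)c+j)/e}$, the inequality follows.

*Third inequality.* By (4), the space $B^\perp$ has a subspace $U$ of dimension $b_e$ whose unit vectors lie within $\varepsilon$ of $A^\perp$. The orthogonal complement of $U$ in $B^\perp$ has dimension $x$. We stretch this complement by the factor $1/\varepsilon$, which gives the lattice $B^\perp\cap\mathbb Z^n$ the covolume $H(B)\varepsilon^{-x}$. There is therefore a rational subspace $F\subset B^\perp$ of dimension $b_f$ whose stretched covolume is at most
$$R\asymp\big(H(B)\varepsilon^{-x}\big)^{b_f/(n-e)}.$$

On $F$, the singular values of the stretching are at least $1$, and their product is at most $R/H(F)$. Hence $H(F)\le R$, and every unit vector of $F$ lies within $\varepsilon R/H(F)$ of $U$.

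The space $F^\perp$ has dimension $f+x$. It contains a subspace $B'\in\mathcal R_n(f)$ with $H(B')\ll H(F)^\kappa$, where $\kappa=f/(f+x)$. As $F\subset B'^\perp$, (4) gives
$$\omega_j(A,B')=\omega_{b_f}(A^\perp,B'^\perp)\le 2\varepsilon R/H(F).$$
For $0\le\gamma<\min(c_f,\kappa)$ we obtain
$$1\ll H(F)^{\kappa-\gamma}(\varepsilon R)^\gamma\le R^\kappa\varepsilon^\gamma .$$
Thus $\gamma\le\kappa\, b_f(c+x)/(n-e)$. Let $c$ tend to $c_e$. ∎

If $\mu_e(A)\ge\ell_e$ for all $e$, the minima in Theorem 3.1 can be removed in the ranges of (1) and (2). This proves the necessity in Theorem 1.1.

## 4. Counting the approximations of a random subspace

In this section $(e,a)$ and $(e',a')$ are arbitrary admissible pairs, with associated integers $b$ and $b'$. We need this generality in order to pass to orthogonal complements. We prove two lemmas and then the main estimate, Property 4.3.

For a subspace $C$ of dimension $p\le e'$, let $\lambda_C$ be the uniform probability measure on the $e'$-planes containing $C$.

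### 4.1. Subspaces containing a given subspace

**Lemma 4.1.** *For $A\in\mathrm{Gr}$ and $\eta>0$,*
$$\lambda_C\{B':\omega_{a'}(A,B')\le\eta\}\ll\prod_{i=1}^{a'}\min\Big(1,\frac{\eta}{\omega_i(A,C)}\Big)^{b'} .$$
*If $p>e'-a'$, this set is empty unless $\omega_{p-e'+a'}(A,C)\le\eta$.*

**Proof.** The last assertion follows from (3).

Let $\pi$ be the orthogonal projection to $C^\perp$. Choose an orthonormal basis $v_1,\dots,v_d$ of $A$ such that the vectors $\pi v_i$ are orthogonal, of norms $\omega_i(A,C)$. Let $G:C^\perp\to\mathbb R^{n-e'}$ be a standard Gaussian map. Then $B'=C\oplus\ker G$ has law $\lambda_C$ and is independent of $\|G\|$. So it is enough to bound the probability that $\omega_{a'}(A,B')\le\eta$ and $\|G\|\le1$.

On this event, the map $G\pi|_A$ has at most $d-a'$ singular values larger than $\eta$. Among its columns $w_i=G\pi v_i$, choose $d-a'$ which span a parallelotope of maximal volume. If the rank is smaller than $d-a'$, choose them so as to span the image. The distance from any other column to their span is a ratio of two volumes, and comparison with the products of singular values shows that it is $O(\eta)$.

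This span has codimension at least $n-e'-d+a'=b'$. The $w_i$ are independent Gaussian vectors with standard deviations $\omega_i(A,C)$. The probability is therefore
$$\ll\sum_{\#I=a'}\ \prod_{i\in I}\min\big(1,\eta/\omega_i(A,C)\big)^{b'} .$$
The largest term is the one with $I=\{1,\dots,a'\}$. ∎

**Lemma 4.2.** *Under $\mathbb E_{B,R}$, condition on $\Lambda\cap B$. Let $C\subset B$ be $\Lambda$-rational of dimension $p\le e'$, and let $\Omega$ be a Borel set of $e'$-planes containing $C$. The mean number of $\Lambda$-rational $B'\in\Omega$ with $B'\cap B=C$ and $H_\Lambda(B')\le T$ is*
$$\ll T^{n-p}\,H_\Lambda(C)^{e'-n}\,\lambda_C(\Omega).$$

**Proof.** Put $k=e'-p$ and $h=H_\Lambda(C)$. The case $k=0$ is clear, and there is no such $B'$ if $k>n-e$. Let $W=B\cap C^\perp$. The lattice $\Lambda\cap B$ projects onto a lattice $\Lambda_W$ of $W$, of covolume $R/h$.

For $B'$ as in the statement, $\Lambda\cap B'$ projects onto a sublattice $\Gamma$ of $\Lambda'$ of rank $k$. Moreover $B'=C\oplus\mathrm{graph}(\varphi)$ for a linear map $\varphi:\mathbb R\Gamma\to W$. On $\Gamma$, this map agrees with the gluing homomorphism modulo $\Lambda_W$. We have
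$$H_\Lambda(B')=h\,\mathrm{covol}(\Gamma)\,J(\varphi),\qquad J(\varphi)=\det(1+\varphi^*\varphi)^{1/2}.$$

Restriction from $\mathrm{Hom}(\Lambda',W/\Lambda_W)$ to $\mathrm{Hom}(\Gamma,W/\Lambda_W)$ is surjective. So, for fixed $\Gamma$, the maps $\varphi$ satisfying the congruence form a uniformly random translate of $\mathrm{Hom}(\Gamma,\Lambda_W)$. This lattice has covolume $(R/h)^k\,\mathrm{covol}(\Gamma)^{p-e}$.

We average over the translate, and then over $\Lambda'$ by Property 2.1. The mean number of $B'$ is
$$\ll\Big(\frac hR\Big)^kR^k\iint\Big(\frac{T}{h\,J(\varphi)}\Big)^{(e-p)+(n-e)}\mathbf 1_\Omega\ d\varphi\,d\lambda(\mathbb R\Gamma).$$
The power of $h$ here is $k-n+p=e'-n$.

It remains to see that $J(\varphi)^{p-n}d\varphi\,d\lambda$ is proportional to $\lambda_C$. Span a random $k$-plane of $W\oplus B^\perp$ by a Gaussian matrix with blocks $X_1,X_2$, and put $S=X_2^*X_2$. Then $S$ is independent of the span of $X_2$. Given $X_2$, the map $\varphi=X_1S^{-1/2}$ has density proportional to $(\det S)^{(e-p)/2}\exp(-\frac12\operatorname{tr}S\varphi^*\varphi)$. Integration against the Wishart density $(\det S)^{(n-e-k-1)/2}\exp(-\frac12\operatorname{tr}S)$ gives a multiple of $J(\varphi)^{p-n}$. ∎

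### 4.2. The main estimate

Let $Q$ be large and $0<\varepsilon\le1/8$. Choose $B$ uniformly among the elements of $\mathcal R_n(e)$ with $Q<H(B)\le2Q$, and then choose $A$ uniformly in $U_B^2$. Let $\nu$ be the law of $A$. Put
$$N_A(T,\eta)=\#\{B'\in\mathcal R_n(e'):\ H(B')\le T,\ \omega_{a'}(A,B')\le\eta\}.$$
Given $c,c'\ge0$, define
$$\Psi(\alpha,u)=\frac{n-e'}{e}\Big((\alpha+u)c+\alpha(e-a-u)\Big)+b'(a'-\alpha)_+-(n-\alpha-u)c',$$
where $y_+=\max(y,0)$. Finally put $\alpha_0=\min(a,a')$ and $u_0=\min(e-a,e'-a')$.

**Property 4.3.** *Assume that*
$$e+e'\le n,\qquad nc'\le a'b',\qquad\Psi(\alpha_0,0)\ge0,\qquad\Psi(\alpha_0,u_0)\ge0 .$$
*If $Q\ge\varepsilon^{-c}$, then for all $T>0$ and $0<\eta\le1$, with $Z=T\eta^{c'}$,*
$$\int N_A(T,\eta)^{1/n}\,d\nu(A)\ll\big(1+\log(1/\eta)\big)^n\big(Z^{1/n}+Z\big).\tag{11}$$
*The implied constant does not depend on $Q,\varepsilon,T,\eta$.*

Counting functions of rational subspaces need not be square integrable on the space of lattices, which is why we use a fractional moment. Pfitscher and Yu [8] also combine unfolding with fractional moments, to count approximations at the last angle.

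**Proof.** We may assume $T\ge1$. First note that
$$\Psi(\alpha,u)\ge0\qquad(0\le\alpha\le a,\ \ 0\le u\le u_0).\tag{12}$$
Indeed, $\Psi(0,u)\ge a'b'-nc'\ge0$. On $[0,\alpha_0]\times[0,u_0]$ the function $\Psi$ is affine in each variable and non-negative at the four vertices. For $\alpha\ge a'$ it is non-decreasing in $\alpha$.

Put
$$I_\kappa(\eta)=Q^{-n}\varepsilon^{-ab}\sum_{Q<H(B)\le2Q}\ \int_{U_B^\kappa}N_A(T,\eta)^{1/n}\,d\lambda(A).$$
The left side of (11) is comparable to $I_2(\eta)$, and $I_2\le I_4$. In Steps 1 to 3 we assume $\eta\ge\varepsilon$ and bound $I_4(\eta)$.

*Step 1: passage to a random lattice.* Let $g$ range over a fixed small neighbourhood of the identity in $\mathrm{SL}_n(\mathbb R)$. Applying $g$ to $\mathbb Z^n$ and to all the subspaces changes the heights, the $\omega_i$ and the measure $\lambda$ by factors at most $2$. We integrate over $g$, extend the integral to all unimodular lattices, and apply (7). Since $\lambda(U_B^8)\ll\varepsilon^{ab}$, this gives
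$$I_4(\eta)\ll\sup\ \mathbb E_{B,R}\Big(\sum_pN_p\Big)^{1/n}.$$
The supremum is over $B$, over $R\in[Q/2,4Q]$ and over $A\in U_B^8$. The variable $N_p$ counts the $\Lambda$-rational $e'$-planes $B'$ such that
$$\dim(B\cap B')=p,\quad\tfrac12\le H_\Lambda(B\cap B')\le4QT,\quad H_\Lambda(B')\le2T,\quad\omega_{a'}(A,B')\le2\eta .$$

Fix such $B,R,A$ and $p$. Put
$$\theta=\frac e{n-e'}\in\Big[\frac1n,1\Big],\qquad P(C)=\lambda_C\{B':\omega_{a'}(A,B')\le2\eta\}.$$
We use Jensen's inequality conditionally on $\Lambda\cap B$, then Lemma 4.2, then the subadditivity of $y\mapsto y^\theta$. This gives
$$\mathbb E\,N_p^\theta\ll T^{\theta(n-p)}\,\mathbb E\sum_CH_\Lambda(C)^{-e}P(C)^\theta .$$
The sum is over the $\Lambda$-rational $p$-planes $C\subset B$ with height in $[\frac12,4QT]$. Property 2.1, applied in each dyadic range of heights, yields
$$\mathbb E\,N_p^\theta\ll K_p\,Q^{-p}\,T^{\theta(n-p)}\int P(C)^\theta\,d\lambda(C).\tag{13}$$
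Here $K_0=1$, $K_p=\log(2QT)$ for $p\ge1$, and the integral is over all real $p$-planes of $B$.

*Step 2: the integral over $C$.* Let $A_1\subset B$ be spanned by the first $a$ principal vectors of $B$ with respect to $A$. Since $\omega_{a+1}(A,B)\ge1/8$, every $v\in B$ satisfies $\mathrm{dist}(v,A)\ge\mathrm{dist}(v,A_1)/8$. Hence $\omega_i(A,C)\ge\omega_i(A_1,C)/8$ for all $i$.

Let $\tau=\max\big(0,\lfloor\log_2\frac1{16\eta}\rfloor\big)$. For $1\le s\le\tau$, let $\alpha_s$ be the number of indices $i$ with $\omega_i(A_1,C)\le2^{-s}$, and put $u_s=p-\alpha_s$. The sequence $(\alpha_s)$ is non-increasing, so there are at most $(1+\tau)^a$ possible sequences. We have $\alpha_s\le a$ and $0\le u_s\le e-a$. If $P(C)\ne0$, the last assertion of Lemma 4.1 also gives $u_s\le e'-a'$.

By (5) with $m=e$, the planes $C$ with a given sequence have measure
$$\ll2^{-\sum_s\alpha_s(e-a-u_s)}.$$
For these planes, Lemma 4.1 gives
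$$P(C)\ll2^{-b'\sum_s(a'-\alpha_s)_+}.$$
After multiplication by $\theta$, (12) says that
$$\alpha_s(e-a-u_s)+\theta b'(a'-\alpha_s)_+\ge\theta(n-p)c'-pc .$$
Since $2^{-\tau}\asymp\eta$, we conclude that
$$\int P(C)^\theta\,d\lambda(C)\ll(1+\tau)^a\,\eta^{\theta(n-p)c'-pc}.$$

*Step 3: conclusion for $\eta\ge\varepsilon$.* Put $Y=Q\eta^c$, so that $Y\ge1$. Then (13) becomes
$$\mathbb E\,N_p^\theta\ll(1+\tau)^aK_p\,Y^{-p}Z^{\theta(n-p)}.$$
For $p\ge1$ we have $K_p\ll(1+\tau)\,Y\max(1,Z)^\theta$. As $p\le n-1$, it follows in all cases that
$$\mathbb E\,N_p^\theta\ll(1+\tau)^{n}(Z+Z^n)^\theta .$$
Now $\mathbb E\,N_p^{1/n}\le(\mathbb E\,N_p^\theta)^{1/(n\theta)}$ because $n\theta\ge1$. Summing over $p$ bounds $I_4(\eta)$ by the right side of (11).

*Step 4: the case $\eta<\varepsilon$.* A ball of radius $\varepsilon$ centred in $U_B^2$ lies in $U_B^4$. So, by Fubini's theorem, the integral of a non-negative function over $U_B^2$ is at most the integral over $U_B^4$ of its means on balls of radius $\varepsilon$.

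By (6), the mean of $N_{(\cdot)}(T,\eta)$ on the ball centred at $A$ is $\ll(\eta/\varepsilon)^{a'b'}N_A(T,2\varepsilon)$. Jensen's inequality and $a'b'\ge nc'$ give
$$I_2(\eta)\ll(\eta/\varepsilon)^{c'}I_4(2\varepsilon).$$
Step 3, applied with $2\varepsilon$ in place of $\eta$, now gives (11). ∎

## 5. Construction of subspaces with prescribed exponents

We now prove Theorem 1.2. Let $(\mu_e)$ satisfy its hypotheses. Put $c_e=1/\mu_e$, so that $0\le nc_e\le jb_e$, and put
$$\sigma=\min_{e\in E}\,(D-jb_e+nc_e).$$
For $e\in E$ and a large integer $t$, let $\nu_{e,t}$ be the measure of Section 4.2 with
$$a=j,\qquad\varepsilon=2^{-t},\qquad Q=t\,2^{c_et}.$$
We first show that these measures give little mass to unwanted approximations. We then construct a compact set, compute the exponents of its points, and compute the dimension.

### 5.1. The conditions at the vertices

**Lemma 5.1.** *For all $e,f\in E$, the estimate (11) holds for $\nu=\nu_{e,t}$, with $(e',a')=(f,j)$ and $c'=c_f$, uniformly in $t$.*

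**Proof.** We begin by showing that (9) holds for all $e\le f$ in $E$. The cases not covered by (2) are $f=e$ and $f\le n-j$. In both cases $f(n-f)\ge j(n-e)$. We use $c_e/(n-e)\ge c_f/(n-f)$ and the identity $(f+x)(n-f)-fb_f=nx$. They give
$$\frac{fb_f}{n-e}(c_e+x)-(f+x)c_f\ \ge\ \frac{fb_fx}{n-e}-\frac{nx\,c_f}{n-f}\ \ge\ xb_f\Big(\frac f{n-e}-\frac j{n-f}\Big)\ge0 .$$

*First case: $e+f\le n$.* We apply Property 4.3 directly, with $c=c_e$. Here $\alpha_0=j$. For $u\in\{0,u_0\}$, the integer $p=j+u$ lies in $E$ and $p\le\min(e,f)$. The two parts of (8) give in turn
$$\Psi(j,u)=(n-f)\,\frac{pc_e+j(e-p)}{e}-(n-p)c_f\ \ge\ (n-f)c_p-(n-p)c_f\ \ge\ 0 .$$

*Second case: $e+f>n$.* Passing to orthogonal complements preserves heights and the measures $\lambda$. By (4), it also preserves the sets $U_B^\kappa$ and the counting function. It replaces $d$ by $n-d$, and the pairs $(e,j),(f,j)$ by $(n-e,b_e),(n-f,b_f)$. We apply Property 4.3 to these data. Now $\alpha_0=\min(b_e,b_f)$, $u_0=x$ and
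$$\Psi(\alpha_0,u)=\frac f{n-e}\Big((\alpha_0+u)c_e+\alpha_0(x-u)\Big)+j(b_f-\alpha_0)-(n-\alpha_0-u)c_f .$$

If $f\ge e$, then $\alpha_0=b_f$. The inequality $\Psi(\alpha_0,0)\ge0$ is exactly (9), and by (8)
$$\Psi(\alpha_0,x)=f\Big(\frac{n-f}{n-e}c_e-c_f\Big)\ge0 .$$

If $f<e$, then $\alpha_0=b_e$. By (8), $\Psi(\alpha_0,x)=fc_e+j(e-f)-ec_f\ge0$. Moreover
$$\Psi(\alpha_0,0)=\frac{b_e}{n-e}\,\Psi(\alpha_0,x)+\frac x{n-e}\big(fb_e+j(e-f)-nc_f\big).$$
The last bracket is at least $jb_f-nc_f$, which is non-negative. ∎

### 5.2. The measures $\nu_{e,t}$

Let $M=n(n+2)$. For an integer $\tau\ge2$, let $X_\tau$ be the open set of $A\in\mathrm{Gr}$ for which there exist $f\in E$ and $B'\in\mathcal R_n(f)$ with
$$\omega_j(A,B')<2^{-\tau},\qquad H(B')\le\tau^{-M}2^{c_f\tau}.$$

**Lemma 5.2.** *For each $e\in E$, the measures $\nu_{e,t}$ converge weakly to $\lambda$ as $t\to\infty$. Moreover there is a constant $C_0$ with the following property. For all large $t$ and all integers $L$ with $2\le L<t$, there is a semialgebraic set $Y\subset\mathrm{Gr}$ such that*

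- (a) $\nu_{e,t}\big(Y\cup\bigcup_{\tau>L}X_\tau\big)\le C_0/L$;
- (b) $\nu_{e,t}(\mathcal B\setminus Y)\le C_0\,\tau^M2^{-\sigma\tau}$ *for every integer $\tau>L$ and every ball $\mathcal B$ of radius $2^{-\tau}$.*

**Proof.** Let $F$ be continuous on $\mathrm{Gr}$, and let $F_\varepsilon(B)$ be its mean on $U_B^2$. By rotation invariance, the functions $F_\varepsilon$ form a bounded equicontinuous family, and each has integral $\int F\,d\lambda$. Since $Q\to\infty$, the equidistribution of rational subspaces gives the weak convergence.

For $2\le\tau\le t$, let $Y_\tau$ be the set of $A$ for which more than $\tau^M(Q\,2^{-c_e\tau})^n$ subspaces $B\in\mathcal R_n(e)$ satisfy $H(B)\le2Q$ and $\omega_j(A,B)\le2^{2-\tau}$. Lemma 5.1 and Markov's inequality give
$$\nu_{e,t}(X_\tau)\ll\tau^{n-M/n}=\tau^{-2},\qquad\nu_{e,t}(Y_\tau)\ll\tau^{-2}.$$
For the second bound we used $Q\,2^{-c_e\tau}\ge1$. Thus (a) holds with $Y=\bigcup_{L<\tau\le t}Y_\tau$.

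Let $\mathcal B$ have radius $r=2^{-\tau}$. Suppose first that $L<\tau\le t$ and that $\mathcal B$ contains a point $A\notin Y$. Every $B$ for which $U_B^2$ meets $\mathcal B$ satisfies $\omega_j(A,B)\le4r$. So at most $\tau^MQ^nr^{nc_e}$ subspaces $B$ contribute to $\nu_{e,t}(\mathcal B)$. By (6), each contributes $O(Q^{-n}r^{D-jb_e})$. This gives (b).

Suppose now that $\tau>t$. Outside $Y_t$, the density of $\nu_{e,t}$ is
$$\ll t^M\varepsilon^{nc_e-jb_e}\le\tau^Mr^{nc_e-jb_e}.$$
Since $\lambda(\mathcal B)\ll r^D$, we obtain (b) again. ∎

### 5.3. Construction of a compact set

We multiply densities at widely separated scales, as in Kaufman's construction [6], and we remove the unwanted sets at each stage.

By a *step function* we mean a non-negative function on $\mathrm{Gr}$ which takes finitely many values, each on a semialgebraic set. The density of $\nu_{e,t}$ is one. The discontinuities of a step function $\rho$ form a null set, so $\rho\,\nu_{e,t}\to\rho\lambda$ weakly.

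Let $(e_k)$ be a sequence which takes each value of $E$ infinitely often. Let $(B_k)$ enumerate the rational subspaces with dimension in $E$. Fix $s$ with $0<s<\sigma$. If $\sigma=0$, the conditions involving $s$ below are omitted.

Let $\rho_0$ be the normalized indicator function of an arbitrary closed ball, and let $m_0=\rho_0\lambda$. Choose $C_1\ge1$ such that $m_0(\mathcal B)\le C_1r^s$ for all balls $\mathcal B$ of radius $r\le1$. We construct measures $m_k=\rho_k\lambda$, where the $\rho_k$ are step functions, and integers $2\le L_0<t_0<L_1<t_1<\cdots$, with the following properties.

- (i) The support of $m_{k+1}$ lies in the supports of $m_k$ and of $\nu_{e_k,t_k}$. It avoids $X_\tau$ for $L_k<\tau\le L_{k+1}$, and it avoids $\{A:\omega_j(A,B_k)=0\}$.
- (ii) The total masses of $m_k$ and $m_{k+1}$ differ by at most $2^{-k-2}$.
- (iii) For every integer $\tau\ge0$, each closed ball of radius $2^{-\tau}$ has $m_k$-measure at most $(2-2^{-k})C_12^{-s\tau}$.
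- (iv) We have $C_0\|\rho_k\|_\infty/L_k\le2^{-k-4}$, and $C_0\|\rho_k\|_\infty\tau^M2^{-\sigma\tau}\le2^{-s\tau}$ for all $\tau>L_k$.

Choose $L_0$ satisfying (iv), and suppose that $m_k$ and $L_k$ have been constructed. We choose $t_k>L_k$ so large that the measure $\rho_k\nu_{e_k,t_k}$ has two properties. First, its mass is within $2^{-k-4}$ of that of $m_k$. Second, it satisfies (iii), with $k+1$ in place of $k$, for $\tau\le L_k$. Both follow from weak convergence, since only finitely many radii are involved and the centres range over a compact space.

Let $\rho$ be the density of this measure. Choose $L_{k+1}>t_k$ such that (iv) holds at rank $k+1$ with $\|\rho\|_\infty$. We obtain $\rho_{k+1}$ by setting $\rho$ equal to zero on the following sets:

- the set $Y$ of Lemma 5.2, for $L=L_k$;
- the sets $X_\tau$ with $L_k<\tau\le L_{k+1}$;
- a set $\{A:\omega_j(A,B_k)<\delta\}$, with $\delta>0$ so small that its $\rho\lambda$-measure is at most $2^{-k-4}$.

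Properties (i) and (iv) are clear. Property (ii) follows from (a) and (iv). Property (iii) for $\tau>L_k$ follows from (b) and (iv). This completes the induction.

All the total masses lie in $[\frac12,\frac32]$. A subsequence of $(m_k)$ therefore converges weakly to a non-zero measure $m$. This measure is carried by the compact set $\mathcal K=\bigcap_k\operatorname{supp}m_k$. By (iii) and the mass distribution principle, $\dim_H\mathcal K\ge s$.

### 5.4. Computation of the exponents

Let $A\in\mathcal K$ and $e\in E$. By (i), we have $A\in\mathcal I$.

*Lower bound.* For infinitely many $t$, the subspace $A$ lies in the support of $\nu_{e,t}$. For each such $t$ there is $B\in\mathcal R_n(e)$ with
$$t\le H(B)\le2t\,2^{c_et},\qquad\omega_j(A,B)\le2^{1-t}.$$
Hence $\mu_e(A)\ge\mu_e$.

*Upper bound.* Let $B\in\mathcal R_n(e)$ satisfy $2^{-\tau-1}\le\omega_j(A,B)<2^{-\tau}$ with $\tau>L_0$. Since $A\notin X_\tau$, we have $H(B)>\tau^{-M}2^{c_e\tau}$. Hence $\mu_e(A)\le\mu_e$.

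### 5.5. Hausdorff dimension and conclusion

**Proof of Theorem 1.2.** The initial ball and the number $s<\sigma$ were arbitrary. So the level set meets every non-empty open set, in a set of dimension at least $\sigma$.

For the opposite bound, fix $e\in E$ and $0<\mu<\mu_e$. Each point of the level set belongs to infinitely many of the sets
$$\{A:\omega_j(A,B)\le H(B)^{-\mu}\},\qquad B\in\mathcal R_n(e).$$
By (6), such a set is covered by $O(H(B)^{\mu(D-jb_e)})$ balls of radius $H(B)^{-\mu}$. The series $\sum_BH(B)^{\mu(D-jb_e-s)}$ converges when $s>D-jb_e+n/\mu$. Letting $\mu$ tend to $\mu_e$ and minimizing over $e$ shows that the dimension is at most $\sigma$. ∎

Together with Section 3, this proves Theorem 1.1, and hence Corollary 1.3.

**Proof of Corollary 1.4.** For $e\ge e_0$, de Saxcé's theorem [10] gives $\mu_e(A)\ge\mu_e^*\ge1$. The conditions are therefore necessary, by Theorem 3.1.

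Conversely, take a tuple satisfying them and put $\gamma=(d-c_{e_0})/e_0$, so that $\gamma\ge d/n$. We extend the tuple by $c_e=d-e\gamma$ for $d\le e<e_0$. The extended tuple satisfies (8), and $nc_e\le d(n-e)$ for all $e\in E$. Since $x=0$, (9) follows from (8). Theorem 1.2 then provides the required subspace. ∎
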